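\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Potential density and the Hilbert property\\ on hyperk\"ahler varieties}
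\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rational points on a smooth projective variety $X$ over a number field $K$ can be abundant in two senses. One calls $X$ \emph{potentially dense} (PD) if $X(L)$ is Zariski-dense for some finite extension $L/K$. It has the \emph{Hilbert property} over $L$ if the set $X(L)\setminus\bigcup_j\pi_j(Y_j(L))$ is still dense, for every finite collection of finite surjective morphisms $\pi_j\colon Y_j\to X_L$ of degree at least two with $Y_j$ normal and integral. If this holds for some $L$, we speak of the \emph{potential Hilbert property}. The conjectures of Campana \cite{Cam} and of Corvaja and Zannier \cite{CZ} predict it for all hyperk\"ahler varieties, that is, for simply connected $X$ with $H^0(X,\Omega^2_X)$ spanned by a symplectic form.

Bogomolov and Tschinkel \cite{BT} proved that a K3 surface is PD if it is elliptic or has infinitely many automorphisms. Gvirtz-Chen, Huang, Ji and Xie \cite{GHJX} obtained the potential Hilbert property for K3 surfaces with an automorphism of positive entropy.

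In higher dimension, Hassett and Tschinkel \cite{HT} treated certain punctual Hilbert schemes $S^{[n]}$ of K3 surfaces by means of abelian fibrations. Gong \cite{Go} has now shown that a hyperk\"ahler variety of a known deformation type is PD if it has a rational Lagrangian fibration; this is always so when the Picard number $\rho$ is at least five. Xu \cite{Xu1}, extending \cite{AVo}, proved potential density for the variety of lines of every smooth cubic fourfold. Generalized Kummer varieties of abelian surfaces have the potential Hilbert property \cite{Xu2}.

When there is no fibration, one can try to iterate a subvariety by an automorphism. Amerik \cite{Am1} did this on a particular $S^{[2]}$. The theorem of Amerik and Lozhkin \cite{AL} is that $S^{[3]}$ is PD when $\NS(S)$ has rank two and intersection form $6x^2+16xy+6y^2$. Both papers iterate a lagrangian subvariety constructed from $S$. No potentially dense lagrangian subvariety is known on a general deformation of $S^{[n]}$.

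Our aim is to pass from one lattice to almost all lattices, in every dimension, and from potential density to the Hilbert property. We iterate a rational curve, and the argument has three steps.

First, apart from finitely many lattices of rank at least three, the automorphism group is Zariski-dense in the special orthogonal group of $\NS(X)$ (Section \ref{s:cone}). The argument is in the spirit of Nikulin's narrow parts of polyhedra; see \cite{ASV} for related results on birational automorphisms.

Second, every subvariety invariant under such a group is covered by a product (Section \ref{s:product}). Here we borrow from the work of Nakayama and Zhang on polarized endomorphisms \cite{NZ}, and from the use of numerically flat direct images by Cao and H\"oring \cite{CH}. A suitable rational curve whose orbit is not dense then lies on an immersed hyperk\"ahler manifold of smaller dimension. The finiteness theorem of Engel and Mauri \cite{EM} bounds the degree of that manifold, and this leads to a contradiction (Section \ref{s:curve}).

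Third, we show that a dense invariant set of rational curves satisfies no algebraic differential equation, whereas the fibre product of many translates of a ramified cover is of general type. Demailly's theorem on jet differentials then yields the Hilbert property (Section \ref{s:hilbert}). This step also works for birational automorphisms, which is needed for the sixfold of \cite{AL}, whose automorphism group is finite.

We can now state the results. Picard numbers, divisors and automorphisms are understood over $\overline{\Q}$. A birational automorphism is \emph{hyperbolic} if it has an eigenvalue $\lambda>1$ on $\NS(X)$.

\medskip

\noindent{\bf Theorem A.} \emph{For every $n$ there is a finite set $\mathcal N_n$ of lattices with the following property. Let $X$ be a hyperk\"ahler variety of dimension $2n$ over a number field which contains a uniruled divisor. Suppose that}
\begin{itemize}
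\item \emph{$\rho(X)\geq 3$ and $\NS(X)\notin\mathcal N_n$, or}
\item \emph{$\rho(X)=2$, $b_2(X)\geq5$ and $\Aut(X)$ is infinite.}
\end{itemize}
\emph{Then $X$ has the potential Hilbert property.}

\medskip

Every projective variety of $K3^{[n]}$ or generalized Kummer type contains a uniruled divisor (\cite{CMP}, \cite[Theorem 1.5]{MP}), so for these types that hypothesis can be dropped.

\medskip

\noindent{\bf Theorem B.} \emph{Let $S$ be any K3 surface over a number field with $\rho(S)\geq2$.}

\emph{1) The variety $S^{[n]}$ is PD for $n=2$ and for all $n\geq4$. So is $S^{[3]}$, if $\Bir(S^{[3]})$ is infinite.}

\emph{2) If $S^{[3]}$ has a hyperbolic birational automorphism without periodic divisors, then it has the potential Hilbert property. This is the case when the intersection form of $S$ is $6x^2+16xy+6y^2$.}

\medskip

The full conjecture remains open. We do not compute $\mathcal N_n$, we say nothing about $\rho=1$, and beyond Hilbert schemes we cannot replace automorphisms by birational automorphisms. By Theorem A, the cases left open in Theorem B for $n=3$ involve only finitely many lattices.

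\section{The ample cone}\label{s:cone}

From now on $X$ is a projective hyperk\"ahler manifold of dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. Put $\Lambda=\NS(X)\otimes\Q$. Geometric arguments take place over $\C$.

\begin{definition}
The group $\Aut(X)$ is \emph{large} if $\rho\geq2$ and a subgroup of finite index acts on $\Lambda$ through a Zariski-dense subgroup of $SO(\Lambda,q)$.
\end{definition}

For $\rho=2$ this just means that $\Aut(X)$ is infinite. We shall use the following result twice.

\begin{theorem}[{\cite[Corollary 1.3]{EM}}]\label{t:EM}
In each dimension, hyperk\"ahler manifolds with $b_2\geq5$ form finitely many deformation types.
\end{theorem}

Recall two facts about a fixed deformation type with $b_2\geq5$. There is a constant $N$ such that the ample cone is a chamber of the positive cone, cut out by walls $w^\perp$ with $w\in\NS(X)$ and $-N\leq q(w)<0$ \cite{AV1,AV2}. Moreover, $\Aut(X)$ has a rational polyhedral fundamental domain on the convex hull of the rational nef classes \cite{MY}.

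\begin{lemma}\label{l:polygon}
There is a constant $r$ with the following property. Let $\Phi$ be a locally finite convex polygon in the hyperbolic plane. Suppose that no point of the plane is within distance $r$ of three of the lines carrying its sides. Then $\Phi$ has uncountably many points at infinity.
\end{lemma}

\begin{proof}
We first find $o\in\Phi$ at distance at least $r$ from all these lines. Start inside $\Phi$ and move perpendicularly away from the nearest line. If a second line becomes equally near, continue along the geodesic equidistant from the two. The common distance is convex, so it increases to infinity in one direction. No third line can become equally near before it exceeds $r$.

In the disc model centred at $o$, every line cuts off a closed arc of the unit circle, of length less than $1/10$ if $r$ is large. Call a closed arc $I$ with $|I|\leq1$ \emph{free} if it meets no cut-off arc of length $\geq|I|/10$. Arcs of length one are free.

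Let $I$ be free. The cut-off arcs which meet $I$ and have length in $[|I|/100,|I|/10)$ come from lines passing within an absolutely bounded distance of one point. For large $r$ there are thus at most two of them. So at least six of the ten equal subarcs of $I$ are free, and two of these are disjoint. Iterating, we obtain a Cantor set which misses all cut-off arcs.
\end{proof}

\begin{proposition}\label{p:large}
There is a finite set $\mathcal N_n$ of lattices such that $\Aut(X)$ is large whenever $\rho\geq3$ and $\NS(X)\notin\mathcal N_n$.
\end{proposition}

\begin{proof}
Since $b_2\geq\rho+2\geq5$, we may fix the deformation type. Discarding finitely many lattices, assume that $|\det\NS(X)|>(N\cosh2r)^\rho$. Let $\mathcal C$ be the closure of the projectivized ample cone in hyperbolic space.

The plane of a two-dimensional face $\Phi$ of $\mathcal C$ is cut out by $\rho-3$ independent wall classes. Three sides of $\Phi$ give three more. These $\rho$ classes are independent, because three extremal rays of a strictly convex cone are never coplanar. Suppose that a point $o$ of the plane, with $q(o)=1$, is within distance $r$ of the three lines. Then the positive definite form $2q(o,\cdot)^2-q$ is at most $N\cosh2r$ on each of the $\rho$ classes, contrary to Hadamard's inequality.

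By Lemma \ref{l:polygon}, $\Phi$ has infinitely many irrational points at infinity, and they span the same subspace as $\Phi$. By induction this holds for every face of dimension at least two. Indeed, a face of higher dimension either has two facets, or is a half-space or a whole subspace.

Each irrational point at infinity $\xi$ of $\mathcal C$ is a limit point of $\Aut(X)$. To see this, remove an invariant family of disjoint horoballs centred at the rational points at infinity. What remains of the fundamental domain is compact, and a geodesic ray in $\mathcal C$ tending to $\xi$ has arbitrarily remote points outside the horoballs.

So the limit set is infinite and spans $\Lambda_\R$. Hence every subgroup of finite index of $\Aut(X)$ acts irreducibly on $\Lambda_\R$. The only connected irreducible Lie subgroup of $SO(1,\rho-1)$ is its identity component \cite{DO}, and the proposition follows.
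\end{proof}

\section{Automorphisms and their invariant divisors}

A birational automorphism $f$ of $X$ is an isomorphism in codimension one, and $f^*$ preserves $q$. If $f$ is hyperbolic, there are isotropic classes $\eta_\pm$ on the boundary of the positive cone with $f^*\eta_\pm=\lambda^{\pm1}\eta_\pm$. For every $\delta\in\Lambda_\R$ we have
\begin{equation}\label{e:limit}
\lambda^{-m}(f^{\pm m})^*\delta\longrightarrow\frac{q(\delta,\eta_\mp)}{q(\eta_+,\eta_-)}\,\eta_\pm\qquad(m\to+\infty).
\end{equation}
The class $\eta_++\eta_-$ lies in the positive cone, so it is big.

\begin{lemma}\label{l:noperiodic}
Let $f\in\Bir(X)$ be hyperbolic, without periodic divisors. Then $q(\Delta,\eta_\pm)>0$ for every prime divisor $\Delta$, and every $f$-invariant pseudoeffective class is zero.
\end{lemma}

\begin{proof}
Applying \eqref{e:limit} to an ample class gives $q(\Delta,\eta_\pm)\geq0$. If, say, $q(\Delta,\eta_-)=0$, then the classes $(f^m)^*\Delta$ with $m\geq0$ are bounded. So the class of $\Delta$ is periodic, hence orthogonal to $\eta_\pm$, hence of negative square. Such a class contains only one prime divisor, so $\Delta$ is periodic, a contradiction.

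A pseudoeffective class is the sum of an effective real divisor and a class in the closed positive cone \cite{Bou}. If it is non-zero, it therefore pairs positively with $\eta_++\eta_-$, and cannot be invariant.
\end{proof}

\emph{Until the end of Section \ref{s:curve} we assume that $\Aut(X)$ is large.} We denote by $\Gamma$ a subgroup of finite index acting through $SO(\Lambda)$, and shrink it when convenient. It is finitely generated \cite{CF}.

Let $\cE$ be the set of the classes $\eta_+$ of hyperbolic elements of $\Gamma$, with their positive multiples. These classes are nef by \eqref{e:limit}, and they are Zariski-dense in $\{q=0\}$. The interior $\cA$ of their convex hull is a non-empty invariant cone of ample classes.

\begin{lemma}\label{l:goodf}
The group $\Gamma$ contains a hyperbolic element without periodic divisors.
\end{lemma}

\begin{proof}
A periodic divisor is orthogonal to $\eta_\pm$, so it suffices to make $\eta_++\eta_-$ ample. For $\rho=2$ this is automatic. For $\rho\geq3$, the limit set is compact, minimal and Zariski-dense in an irreducible quadric, so its intersection with a hyperplane is nowhere dense in it. By Baire's theorem some limit point $\eta$ lies on no rational hyperplane. If $\eta'$ is another limit point, then $\eta+\eta'$ is nef, has positive square and lies on no wall, so it is ample. Finally, the pair $(\eta,\eta')$ can be approximated by the pair of fixed points of a hyperbolic element.
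\end{proof}

\begin{definition}
A \emph{$\Gamma$-variety} is an irreducible projective variety $Y$ with an action of $\Gamma$ and an equivariant linear map $\Lambda\to N^1(Y)_\Q$ which sends $\cA$ to ample classes.
\end{definition}

A $\Gamma$-invariant homogeneous polynomial on $\Lambda$ is a multiple of a power of $q$. In particular it vanishes if its degree is odd; we refer to this as \emph{parity}. Applying it to $L\mapsto L^{\dim G}\cdot G$, we see that a non-zero effective cycle $G$ with invariant numerical class has even dimension. So \emph{a $\Gamma$-variety has even dimension, and its proper closed invariant subsets have codimension at least two}.

\begin{proposition}\label{p:family}
There is no bounded $\Gamma$-invariant algebraic family of irreducible subvarieties $G\subset X$, with $0<\dim G<2n$, whose union is dense.
\end{proposition}

\begin{proof}
Shrinking $\Gamma$, we may assume that the family is parametrized by an irreducible invariant subvariety $Q$ of the Chow variety. Let $G$ be a general member, $g$ its dimension, and $\mathcal N$ the reflexive normal sheaf on its normalization. Then $g$ is even, and $c_1(\mathcal N)\cdot L^{g-1}=0$ by parity. The space $T_GQ$ injects into $H^0(\mathcal N)$ and generates $\mathcal N$ generically. So $\mathcal N$ is trivial and $\dim Q=2n-g$.

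The universal family is thus generically finite over $X$. The normalization of $X$ in its function field has an invariant branch locus, so it is \'etale over $X$, and hence equal to $X$. Therefore the members of the family are the fibres of an invariant rational fibration. Its relative tangent sheaf has degree zero by parity, which contradicts the stability of $T_X$.
\end{proof}

\section{Invariant subvarieties}\label{s:product}

\begin{proposition}\label{p:product}
For every $\Gamma$-variety $Y$ there is a surjective morphism
$$u\colon F\times T\times Z_1\times\dots\times Z_s\to Y,$$
\'etale over a dense invariant open subset, where all factors are normal and projective, $F$ has a rationally connected resolution, $T$ is an abelian variety, and each $Z_i$ is either Calabi--Yau of dimension at least three or irreducible symplectic, in the sense of \cite{HP}.
\end{proposition}

We recall two tools. The first is Siu's inequality \cite[Section 2.2]{Laz}: for nef classes $P,Q$ on a variety of dimension $m$,
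\begin{equation}\label{e:siu}
\vol(P-Q)\geq P^m-mP^{m-1}Q.
\end{equation}
The second is that reflexive semistable sheaves of degree zero on a polarized projective manifold form a Tannakian category, in which the subobjects are the saturated subsheaves of degree zero. A finitely generated Tannakian subcategory has a fibre functor over $\C$, unique up to isomorphism \cite{Del}.

The general fibres of the maximal rationally connected fibration of a resolution of $Y$ define an invariant subvariety of the Chow variety of $Y$. Let $V$ be its normalization, and $\pi\colon\widehat Y\to V$ the normalized universal family. The map $\widehat Y\to Y$ is birational, and $V$ is not uniruled \cite{GHS}. We may assume $\dim V>0$.

Let $\widetilde Y\to\widehat Y$ be an equivariant resolution. Write $F$ and $\widetilde F$ for the general fibres of $\widehat Y$ and $\widetilde Y$ over $V$. By parity their dimension is $d=2a$, and $L^d\cdot F=c\,q(L)^a$ with $c>0$. Let $C\subset V$ be a general complete intersection curve, and $W\subset\widetilde Y$ its preimage, which is smooth.

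\begin{lemma}\label{l:theta}
There is a rational linear form $\ell$ on $\Lambda$ with $L^{d+1}\cdot W=(d+1)c\,q(L)^a\ell(L)$. For $A\in\cA$, the class $\theta_A=A-\ell(A)\widetilde F$ on $W$ is nef, and $\theta_A^{d+1}=0$.
\end{lemma}

\begin{proof}
This is clear if $d=0$. Otherwise take $\eta\in\cE$, with $g^*\eta=\lambda\eta$.

A closed positive current of class $\eta$ on a smooth fibre of $\widetilde Y\to V$ has zero Lelong numbers. Indeed, its image under $g^m$ is a current on another smooth fibre, with the same Lelong numbers and with class $\lambda^{-m}\eta$. The mass of this image, for a fixed projective embedding of $\widetilde Y$, tends to zero.

Let $t$ be maximal such that $\theta=\eta-t\widetilde F$ is pseudoeffective on $W$. A positive current of class $\theta$ restricts to almost all fibres, so the upper level sets of its Lelong numbers are contained in fibres. By \cite{Dem1}, $\theta$ is non-negative on curves not contained in these sets. On curves in fibres it agrees with $\eta$. So $\theta$ is nef.

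For $A\in\cA$ we have $(\theta+\delta A)^d\cdot\widetilde F=c\,q(\eta+\delta A)^a=O(\delta^a)$ as $\delta\to0$. It follows that the polynomial $(\theta+\delta A)^{d+1}$ is $O(\delta^{a+1})$. Otherwise \eqref{e:siu} would make $\theta+\delta A-\varepsilon\widetilde F$ big for a fixed $\varepsilon>0$ and all small $\delta>0$, contrary to the choice of $t$. Hence
$$(\eta+\delta A)^{d+1}\cdot W=(d+1)\,t\,c\,q(\eta+\delta A)^a+O(\delta^{a+1}).$$
So $L^{d+1}\cdot W$ vanishes to order at least $a$ along $\cE$, and is divisible by $q^a$. This defines $\ell$, and the same formula shows that $\ell(\eta)=t$. By convexity $\theta_A$ is nef, and $\theta_A^{d+1}=0$ by the definition of $\ell$.
\end{proof}

\begin{lemma}\label{l:base}
Both $V$ and $\widehat Y$ are $\Gamma$-varieties. The variety $V$ has canonical singularities, and $K_V\sim_\Q0$.
\end{lemma}

\begin{proof}
A rational class $L\in\cA$ defines an ample Chow polarization on $V$, whose degree on $C$ is $L^{d+1}\cdot W$. Complete intersection curves span $N_1(V)$. By Lemma \ref{l:theta}, this polarization is therefore $q(L)^a\zeta(L)$, with $\zeta$ linear and equivariant. The maps $L\mapsto\zeta(L)$ and $L\mapsto L+\zeta(L)$ prove the first claim.

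The canonical class $K$ of an equivariant resolution of $V$ is pseudoeffective \cite{BDPP}, and $K\cdot\zeta(L)^{\dim V-1}=0$ by parity. So $K$ has numerical dimension zero, and is $\Q$-linearly equivalent to an effective divisor \cite[V.4.9]{Nak}. This divisor is exceptional over $V$, as its $\zeta(L)$-degree is zero.
\end{proof}

\begin{lemma}\label{l:isotrivial}
Two general fibres of $\pi$ are isomorphic, compatibly with the maps $\Lambda\to N^1(F)_\Q$. The group $\Aut(F)$ is discrete.
\end{lemma}

\begin{proof}
Take a sufficiently divisible rational class $A\in\cA$, and cut out $C$ by multiples of $\zeta(A)$. We regard $\theta=\theta_A$ as a line bundle. By parity,
$$K_{\widetilde Y}\cdot A^d\cdot\zeta(A)^{\dim V-1}=0\qquad\text{and}\qquad K_{\widetilde F}\cdot A^{d-1}=0.$$
Since $K_V\cdot C=0$, the line bundle $H=K_{W/C}+\theta$ satisfies $H\cdot\theta^d=0$.

As $\theta$ is nef and relatively big, the direct image $\mathcal V$ of $H$ on $C$ is nef \cite{Ho}. So is the image $\mathcal Q_j$ of $\Sym^j\mathcal V$ in the direct image of $jH$. If $\deg\mathcal Q_j>0$, then $\mathcal Q_j$ has an ample subbundle, and $mH-\widetilde F$ is effective for some $m$. This is impossible, because $(mH-\widetilde F)\cdot\theta^d<0$. Hence $\mathcal V=\mathcal Q_1$ and all $\mathcal Q_j$ are semistable of degree zero.

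The fibre functors at two points of $C$ are isomorphic. So the images $F^\sharp$ of the general fibres under $|K_{\widetilde F}+A|$ are projectively equivalent. For $A$ large, $F^\sharp$ is the blow-up of $F$ in the direct image of $\omega_{\widetilde F}$. The normalization of $F^\sharp$ has only countably many contractions. Thus uncountably many fibres over $C$ are isomorphic, together with their maps $\Lambda\to N^1(F)_\Q$. Such isomorphisms respect a polarization, so their existence is a constructible condition on pairs of points. It therefore holds for a general pair on $C$, and then for a general pair on $V$.

In particular, every element of $\Gamma$ acts on $\Lambda$ as some automorphism of $F$ does. The group $\Aut^0(F)$ is linear, because $F$ has trivial Albanese variety. Suppose it is non-trivial. A general orbit of a Borel subgroup is then affine of positive dimension, so its boundary has pure codimension one in its closure. The numerical classes of the closure and of the boundary are invariant under $\Aut(F)$. One of the two has odd dimension, contrary to parity.
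\end{proof}

\begin{proof}[Proof of Proposition \ref{p:product}]
By Lemma \ref{l:isotrivial} there is a smallest finite extension of $\C(V)$ over which the generic fibre becomes isomorphic to $F$. Let $V'$ be the normalization of $V$ in it, and $Y'$ the normalized main component of $\widehat Y\times_VV'$. The trivialization over $\C(V')$ is unique up to $\Aut(F)$. So the largest open subset of $V$ over which $V'\to V$ is \'etale and $Y'\simeq F\times V'$ is invariant. By Lemma \ref{l:base}, its complement and the preimage of its complement in $Y'$ have codimension at least two.

Since $H^1(F,\cO_F)=0$, a very ample line bundle on $Y'$ is an exterior product over this open set. Its complete linear system is a Segre embedding there. Taking closures gives $Y'\simeq F\times V''$, where $V''\to V'$ is an isomorphism in codimension one. Thus $V''$ has canonical singularities and $K_{V''}\sim_\Q0$.

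By the decomposition theorem \cite[Theorem 1.5]{HP}, $V''$ has a finite cover $T\times\prod Z_i$ which is \'etale in codimension one. The resulting cover of $\widehat Y$ is \'etale over the smooth locus, by purity.
\end{proof}

\section{A rational curve with dense orbit}\label{s:curve}

Suppose in addition that $X$ is defined over a number field, that $b_2(X)\geq5$, and that $X$ contains a uniruled prime divisor $D$. Over some number field $K$ there is a dominant morphism $e\colon B\times\PP^1\to D$, with $B$ smooth and geometrically irreducible of dimension $2n-2$. Write $e_b\colon\PP^1\to X$ for its restrictions and $R_b$ for their images.

The form $e^*\sigma$ has generic rank $2n-2$ and comes from $B$. After shrinking $B$, it comes from a symplectic form, and $e$ is quasi-finite. Let $\cL\subset e_b^*T_X$ be the saturation of $T_{\PP^1}$; we may assume that its degree $l\geq2$ is constant. The map $T_bB\otimes\cO\to\cL^\perp/\cL$ respects the symplectic forms, so it is an isomorphism. Hence the filtration $\cL\subset\cL^\perp\subset e_b^*T_X$ has graded pieces
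\begin{equation}\label{e:filtration}
\cO(l),\qquad T_bB\otimes\cO,\qquad\cO(-l).
\end{equation}

The next lemma uses the $p$-adic method of \cite{Am2,Po}.

\begin{lemma}\label{l:padic}
After shrinking $\Gamma$, there is a dense set of $b\in B(\overline\Q)$ such that the closure $Y_b$ of $\Gamma R_b$ is irreducible, and $\cL$ is not $\sigma$-orthogonal to $T_{Y_b}$ at a general point of $R_b$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $\Gamma$ is defined over it and $B(K)\neq\emptyset$. Choose an odd prime $p$ and an embedding $K\subset\Q_p$ such that $X$ and $\Gamma$ have good reduction. Shrink $\Gamma$ so that it acts trivially on $X(\Z/p^2)$. Each $g\in\Gamma$ then acts on each residue disc $\Z_p^{2n}$ by restricted power series congruent to the identity modulo $p$. By \cite{Po}, the map $(m,x)\mapsto g^m(x)$ is given by restricted power series on $\Z_p\times\Z_p^{2n}$.

For $b\in B(\Q_p)$, it follows that the closure of $\bigcup_mg^mR_b$ is irreducible. The curve $R_b$ lies in no proper closed invariant subset of $Y_b$. So it meets the smooth locus and lies on a single component. That component is preserved by every $g$, and equals $Y_b$.

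Take $f\in\Gamma$ as in Lemma \ref{l:goodf}, and let $v=\partial_mf^m|_{m=0}$. This analytic vector field is tangent to each $Y_b$. It is not tangent to $D$ on any open set of smooth $\Q_p$-points, since otherwise some $f^{p^j}$ would preserve $D$. Generically $T_D=\cL^\perp$. So $\sigma(v,\cL)$ does not vanish identically on $R_b$, for $b$ in a non-empty open subset of $B(\Q_p)$. The algebraic points of this subset are Zariski-dense.
\end{proof}

Fix such a point $b$, and apply Proposition \ref{p:product} to $Y=Y_b$. By the K\"unneth formula on a resolution, $u^*\sigma$ is a sum of forms coming from $T$ and from the symplectic factors $Z_i$. Call $Z_i$ \emph{essential} if its term is non-zero.

\begin{lemma}\label{l:factor}
An essential factor $Z$ is a hyperk\"ahler manifold with $b_2(Z)\geq5$. Each slice $Z\times\{w\}$ of the product is immersed in $X$. The polynomial $L^{\dim Z}\cdot Z$ on $\Lambda$ is a positive multiple of a power of $q$.
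\end{lemma}

\begin{proof}
Let $j\colon Z\to X$ be the map on a slice. On the smooth locus, $\sigma$-orthogonal projection splits $T_Z\to j^*T_X$. Both sheaves are reflexive, so the splitting extends to $Z$. Near any point there are thus $\dim Z$ vector fields $v_i$ on $Z$ and functions $x_k$ on $X$ with $\det(v_i(j^*x_k))$ invertible. By Zariski's lemma \cite{Lip}, $Z$ is smooth and $j$ is an immersion. A smooth irreducible symplectic variety is a hyperk\"ahler manifold.

Only the factor $T$ can be irregular. So $(u^*L)^{\dim Y}$, which is a multiple of a power of $q$, is proportional to the product of the degree polynomials of the factors. The form $q$ is irreducible over $\Q$, also for $\rho=2$, where its isotropic lines are irrational. This proves the last claim, and shows that $\Lambda$ injects into $H^2(Z,\Q)$. The transcendental part of $H^2(X,\Q)$ is a simple Hodge structure containing $\sigma$, so it injects too. Hence $b_2(Z)\geq b_2(X)$.
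\end{proof}

\begin{lemma}\label{l:lift}
For every $g\in\Gamma$, the map $g\circ e_b$ lifts to a map $r_g$ from $\PP^1$ to a slice of an essential factor $Z$. Deformations of $r_g$ sweep out a prime divisor $D_g\subset Z$, and $D_g\cdot r_g\geq-l$.
\end{lemma}

\begin{proof}
Replacing $e$ by $g\circ e$, assume $g=1$. The curve $R_b$ meets the locus where $Y$ is smooth and $u$ is \'etale. Lift a finite cover $R'\to\PP^1$ to the product. On $R'$, the bundle $T_X$ is the orthogonal sum of the tangent bundles of the essential factors and of their complement. By \eqref{e:filtration}, every endomorphism of this bundle preserves $\cL$. So $\cL$ lies in one summand.

The trivial bundle $T_T$ maps into $\cL^\perp$, again by \eqref{e:filtration}. The factor $F$ and the inessential $Z_i$ lie in the kernel of $u^*\sigma$. If $\cL$ were in the complement, it would therefore be orthogonal to $T_Y$, which is excluded. So $\cL\subset T_Z$ for an essential $Z$, and $R'$ maps to one slice. As $Z\to X$ is unramified and $\PP^1$ is simply connected, $e_b$ itself lifts.

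Along this lift, the normal bundle $\mathcal N$ of $Z$ has degree zero and is a quotient of $\cL^\perp/\cL=T_bB\otimes\cO$. So $\mathcal N$ and the kernel of $T_bB\otimes\cO\to\mathcal N$ are trivial. Consequently $(B\times\PP^1)\times_XZ$ is smooth of dimension $\dim Z-1$ along our curve, and the curve has trivial normal bundle in it. Its deformations there sweep out a prime divisor $D_1\subset Z$.

On a general such deformation, the differential of the equation of $D_1$ is a non-zero map from $\cO(-D_1)$ to $\Omega_Z\simeq T_Z\subset T_X$. Now \eqref{e:filtration} gives $-D_1\cdot r_1\leq l$.
\end{proof}

\begin{proposition}\label{p:dense}
The $\Gamma$-orbit of $R_b$ is Zariski-dense in $X$ for some $b\in B(\overline\Q)$.
\end{proposition}

\begin{proof}
Suppose that $Y_b\neq X$ for all $b$ given by Lemma \ref{l:padic}. By Theorem \ref{t:EM}, the essential factors $Z$ of all these varieties have bounded $b_2$ and bounded Fujiki constants, and the discriminants of their forms $q_Z$ divide a fixed integer $\delta$.

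Choose $g_1,\dots,g_M\in\Gamma$ such that the curves $g_iR_b$ have pairwise non-proportional classes in $X$. Let $\alpha_i$ be the $q_Z$-dual of $r_{g_i}$, in the factor $Z$ which contains this curve. It is a positive multiple of $D_{g_i}$: compute $\int_{D_{g_i}}\alpha\,(\sigma\bar\sigma)^{\dim Z/2-1}$ on the ruling, for $\alpha$ of type $(1,1)$ (see \cite[Section 3]{CMP}). If $q_Z(\alpha_i)<0$, then
$$q_Z(\alpha_i)=\frac{(D_{g_i}\cdot r_{g_i})^2}{q_Z(D_{g_i})}\geq-l^2.$$
If $i\neq j$ belong to the same factor, then $\alpha_i$ and $\alpha_j$ are not proportional. So $D_{g_i}\neq D_{g_j}$, and $q_Z(\alpha_i,\alpha_j)$ is zero or at least $1/\delta$.

There are at most $n$ factors, and in each of them at most $b_2(Z)$ of the $\alpha_i$ can be pairwise orthogonal. Take $M$ large, independently of $b$. By Ramsey's theorem there is a set $J$ of $l^2\delta+2$ indices, in one factor $Z$, whose classes are pairwise non-orthogonal. Then $q_Z(\sum_J\alpha_i)\geq1/\delta$. For a fixed $A\in\cA$, the Hodge index theorem gives
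$$q_Z(A)\leq\delta\Big(\sum_{i=1}^M\deg(g_i\circ e_b)^*A\Big)^2.$$
So $A^{\dim Z}\cdot Z$ is bounded independently of $b$.

Translating the image of a slice, we find that each $R_b$ lies in a proper subvariety $G\subset X$ with $L^{\dim G}\cdot G=c\,q(L)^{\dim G/2}$ and $c$ bounded. All such subvarieties form a bounded invariant family. The closure of their union is invariant and contains $D$, so it is $X$. This contradicts Proposition \ref{p:family}.
\end{proof}

\section{The Hilbert property}\label{s:hilbert}

In this section we assume only that $X$ has a hyperbolic \emph{birational} automorphism $f$ without periodic divisors.

Let $E_{k,m}$ be the Green--Griffiths bundle of jet differentials, that is, of polynomials of weighted degree $m>0$ on $k$-jets of curves. It is filtered by direct summands of tensor powers of the cotangent bundle. In particular, global jet differentials vanish along rational curves.

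\begin{theorem}[Demailly \cite{Dem2}]\label{t:demailly}
A projective manifold of general type has a non-zero global jet differential.
\end{theorem}

\begin{proposition}\label{p:jets}
Let $\mathcal R$ be a set of curves with dense union in $X$. Suppose that $f$ and $f^{-1}$ send each member of $\mathcal R$ which meets a certain dense open set to a member of $\mathcal R$. Then no non-zero jet differential on a dense open subset of $X$ vanishes along all members of $\mathcal R$.
\end{proposition}

\begin{proof}
Fix $k\geq2$ and $m$. The jet differentials which vanish along $\mathcal R$ on some dense open set form the generic fibre of a saturated $f$-invariant subsheaf $\mathcal I\subset E_{k,m}$. Quotients of tensor powers of $\Omega_X$ have pseudoeffective determinant \cite{CP}. So $-c_1(\mathcal I)$ is pseudoeffective, and it is zero by Lemma \ref{l:noperiodic}.

Let $G_k$ be the group of $k$-jets of symplectomorphisms of $(\C^{2n},0)$. Its Lie algebra is $\bigoplus_{j=2}^{k+1}S^j$ with the Poisson bracket, where $S^j$ is the space of forms of degree $j$. The reductive quotient is $Sp_{2n}$, and each $S^j$ is an irreducible representation of it. Hence $S^3$ generates the Lie algebra of the unipotent radical.

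Jets of Darboux charts form a principal $G_k$-bundle on $X$, to which $E_{k,m}$ is associated. Since $X$ has holonomy $Sp(n)$, irreducible representations of $Sp_{2n}$ give stable bundles of degree zero, for any fixed polarization. So all associated bundles are semistable of degree zero. Let $G'\subset G_k$ be the group of the Tannakian category which they generate. We claim that $G'=G_k$.

All irreducible representations of $Sp_{2n}$ remain irreducible under $G'$, so $G'$ maps onto $Sp_{2n}$. If it did not map onto $G_2=Sp_{2n}\ltimes S^3$, its image would be reductive. The first jet sequence of $T_X$ would then split, giving a holomorphic connection. This is impossible, because the Chern classes of $X$ do not all vanish. So $G'$ maps onto $G_2$, and the claim follows as $S^3$ generates.

Thus $\mathcal I$ is the subbundle attached to a $G_k$-invariant space of polynomials. These vanish on the jet of some immersed curve. Every immersed germ is a coordinate axis in some Darboux chart, so such jets form a single dense $G_k$-orbit. Hence $\mathcal I=0$.
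\end{proof}

Now let $\pi_j\colon Y_j\to X$ be finitely many finite covers of degrees $d_j\geq2$, with $Y_j$ normal and irreducible. Let $Y_{j,m}$ be the normalization of $X$ in $\C(Y_j)$ for the map $f^{-m}\circ\pi_j$. It is isomorphic to $Y_j$ in codimension one.

\begin{proposition}\label{p:covers}
There are integers $m_1,\dots,m_M$ such that, for every choice of $j_1,\dots,j_M$, the fields $\C(Y_{j_i,m_i})$ are linearly disjoint over $\C(X)$ and their compositum is of general type.
\end{proposition}

\begin{proof}
We work on projective manifolds generically finite over $X$. We identify classes with their pull-backs, and divide volumes and intersection numbers by the degree over $X$. We write $P\leq Q$ if $Q-P$ is pseudoeffective. A divisor is \emph{exceptional} if its image in $X$ has codimension at least two.

Let $\Ram_j$ be the ramification divisor of $\pi_j$, and $\delta_j=\pi_{j*}\Ram_j$. It is non-zero, since $X$ is simply connected. Fix an ample divisor $A$ such that all sheaves $\cO(\Ram_j+\pi_j^*A)$ are globally generated.

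Put $m_i=(-1)^i\,i\,m_0$, with $m_0$ large and $M$ even. As $f$ has no periodic divisors, the covers $Y_{j_i,m_i}$ have no branch components in common. By purity and simple connectedness, even their Galois closures are linearly disjoint. By \eqref{e:limit} and Lemma \ref{l:noperiodic}, there is $\alpha>0$, independent of $M$ and of the $j_i$, such that
\begin{equation}\label{e:average}
\frac1M\sum_i\lambda^{-|m_i|}(f^{m_i})^*\frac{\delta_{j_i}}{d_{j_i}}\geq\alpha A.
\end{equation}

Let $N_i$ be $\lambda^{-|m_i|}$ times the moving part of $|\Ram_{j_i}+\pi_{j_i}^*A|$, on a model of $Y_{j_i,m_i}$ where this system is free. Let $\overline N_i$ be the average of its Galois conjugates over $X$. Both classes are nef. Since $\Ram_j$ is contained in $\pi_j^*\delta_j$, they satisfy
$$N_i,\ \overline N_i\leq\lambda^{-|m_i|}(f^{m_i})^*(\delta_{j_i}+A)\leq C_1A,$$
with $C_1$ independent of all choices. Up to an exceptional divisor,
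\begin{equation}\label{e:difference}
N_i-\overline N_i=\lambda^{-|m_i|}\Big(\Ram_{j_i}-(f^{m_i})^*\frac{\delta_{j_i}}{d_{j_i}}\Big).
\end{equation}

We claim that $\alpha A+\frac1M\sum_i(N_i-\overline N_i)$ is big for large $M$. Starting with $P_0=\alpha A$, we construct nef classes $P_i$, on models of the compositum of the first $i$ Galois closures, such that
$$P_i\leq P_{i-1}+\tfrac1M(N_i-\overline N_i),\qquad P_i^{2n}\geq P_{i-1}^{2n}-C_2/M^2.$$
The first condition keeps all $P_i$ below $(\alpha+C_1)A$. By linear disjointness, the $i$-th Galois group acts on the compositum and fixes $P_{i-1}$. Hence $P_{i-1}^{2n-1}\cdot N_i=P_{i-1}^{2n-1}\cdot\overline N_i$. Apply \eqref{e:siu} to $P=P_{i-1}+N_i/M$ and $Q=\overline N_i/M$. The terms of order $1/M$ cancel, and the remaining coefficients are uniformly bounded. Fujita's approximation theorem \cite[Section 11.4]{Laz} now provides $P_i$, with $C_2$ independent of $M$. If $M>C_2/P_0^{2n}$, all these volumes are positive, and the claim follows.

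Together with \eqref{e:average} and \eqref{e:difference}, the claim shows that some combination of the $\Ram_{j_i}$ and of exceptional divisors is big. Let $W$ be a smooth model of the compositum of the fields $\C(Y_{j_i,m_i})$. Choose it to dominate these covers and the blow-up of $X$ along the image of those exceptional divisors. Since $K_X=0$, the class $K_W$ is represented by the ramification divisor of $W\to X$. Its support contains all exceptional divisors of $W$ and all divisors lying over the $\Ram_{j_i}$. So the pull-back of $K_W$ is big, and $K_W$ is big.
\end{proof}

By a \emph{$K$-rational curve} we mean the image of a non-constant morphism $\PP^1_K\to X$.

\begin{theorem}\label{t:criterion}
Let $X$ be a hyperk\"ahler variety over a number field $K$, with a hyperbolic birational automorphism $f$ over $K$ without periodic divisors. If $K$-rational curves are Zariski-dense in $X$, then $X$ has the Hilbert property over $K$.
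\end{theorem}

\begin{proof}
Suppose that all $K$-points of a dense open subset $U_0$ lie in $\bigcup_j\pi_j(Y_j(K))$. We may assume that the $Y_j$ are geometrically irreducible and \'etale over $U_0$. Take $m_1,\dots,m_M$ from Proposition \ref{p:covers}. Let $U$ be a dense open set which every $f^{m_i}$ embeds into $U_0$.

Let $R$ be a $K$-rational curve meeting $U$. By Hilbert's irreducibility theorem, the parametrized curve $f^{m_i}(R)$ lifts to some $Y_{j_i}$. So $R$ lifts to one of finitely many manifolds $W$ of general type, which we may choose finite \'etale over $U$.

Each $W$ has a non-zero jet differential by Theorem \ref{t:demailly}, and it vanishes along rational curves. The product of the norms of these differentials is a non-zero jet differential on $U$ which vanishes along all $K$-rational curves. This contradicts Proposition \ref{p:jets}.
\end{proof}

\begin{proof}[Proof of Theorem A]
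The group $\Aut(X)$ is large, by Proposition \ref{p:large} or by assumption, and $b_2(X)\geq5$. Proposition \ref{p:dense} gives a curve $R_b$ with dense $\Gamma$-orbit. Both $e_b$ and $\Gamma$ are defined over some number field. Apply Lemma \ref{l:goodf} and Theorem \ref{t:criterion}.
\end{proof}

\section{Punctual Hilbert schemes}

Let $S$ be a K3 surface over a number field with $\rho(S)\geq2$. We have $\NS(S^{[n]})=\NS(S)\oplus\Z E_n$ with $q(E_n)=2-2n$. We use the following results.

\begin{enumerate}
\item[(a)] If $\NS(S^{[n]})$ represents zero, then $S^{[n]}$ has a rational Lagrangian fibration \cite{Mat} and is PD \cite[Theorem 4.7]{Go}.

\item[(b)] The group $\Bir(S^{[n]})$ is finite exactly when the group $\mathcal W_n$, generated by reflections in prime exceptional divisors, has finite index in $O(\NS(S^{[n]}))$. The primitive class of such a divisor has square $-2$, or has square $2-2n$ and pairs with $H^2(S^{[n]},\Z)$ into $(n-1)\Z$. The group $\mathcal W_2$ contains all reflections in algebraic $(-2)$-classes \cite[Sections 6 and 9]{Mar}.

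\item[(c)] A hyperbolic birational automorphism has only finitely many periodic prime divisors \cite{LB}. If $\NS(S^{[n]})$ does not represent zero, an infinite group $\Bir(S^{[n]})$ contains a hyperbolic element.

\item[(d)] A hyperk\"ahler fourfold with $b_2\geq5$ is PD if it has a dominant rational self-map of degree greater than one and a covering lagrangian family of abelian surfaces \cite[Theorem 1.2]{Xu1}.

\item[(e)] Consider even hyperbolic lattices of rank at least three which do not represent zero, and whose $(-2)$-reflections generate a subgroup of finite index. There are six of rank three, with determinants $12,20,24,36,44,108$, and two of rank four, with determinants $-28,-60$ \cite{Nik,Vin}.
\end{enumerate}

For potential density we may assume, by \cite{BT}, that $S$ is not elliptic and that $\Aut(S)$ is finite. Recall that $S$ contains a rational curve and is covered by a family of curves of geometric genus one \cite[Chapter 13]{Hu}.

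\begin{proposition}\label{p:square}
The variety $S^{[2]}$ is PD. If $\Bir(S^{[2]})$ is finite and $\NS(S^{[2]})$ does not represent zero, then $\NS(S)\simeq\langle6\rangle\oplus\langle-2\rangle$.
\end{proposition}

\begin{proof}
By (a), assume that $\NS(S^{[2]})$ does not represent zero.

Suppose first that there is a hyperbolic $f\in\Bir(S^{[2]})$. By \cite{Am2,Po}, an iterate of $f$ is the time-one map of a non-zero analytic vector field $v$ on some $p$-adic polydisc. Choose a general algebraic point $x$ of the polydisc, off the periodic divisors, with $v(x)\neq0$.

As $S$ is not elliptic, two transverse curves of genus one pass through its general point. Their products give two transverse surfaces through $x$, both dominated by abelian surfaces. One of them is not tangent to $v(x)$, so it is not periodic. The closure of its orbit has dimension at least three, and by the choice of $x$ it is $S^{[2]}$. Abelian varieties are PD \cite{HT}, so $S^{[2]}$ is PD.

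Suppose now that $\Bir(S^{[2]})$ is finite. Then $\NS(S)\oplus\langle-2\rangle$ is one of the lattices in (e). If $\rho(S)=3$, then $\NS(S)$ is in the list too and has determinant $14$ or $30$, which is impossible. If $\rho(S)=2$, then $|\det\NS(S)|\equiv0$ or $1\pmod4$, which leaves only the value $12$. As $S$ has a $(-2)$-class, we get $\NS(S)\simeq\langle6\rangle\oplus\langle-2\rangle$.

In this case $S$ has a model which is the intersection of a quadric and a cubic in $\PP^4$. All curves on it have degree divisible by six, so it contains no plane curves. We use Voisin's construction \cite{Voi}. The tangent planes at two general points $x,y$ meet in one point. The plane through $x$, $y$ and that point cuts out a cycle $2x+2y+x'+y'$, whose rational equivalence class is constant. By Mumford's theorem, the map $x+y\mapsto x'+y'$ multiplies $\sigma$ by $-2$. So it is dominant of degree $16$, and (d) applies.
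\end{proof}

\begin{proof}[Proof of Theorem B]
1) Suppose that $S^{[n-1]}$ is PD and $\Bir(S^{[n]})$ is infinite. Then $S^{[n]}$ is PD. Indeed, by (a) and (c) we may assume that there is a hyperbolic element. The divisors of subschemes meeting a given curve of genus one are PD, and infinitely many of them are defined over $\overline\Q$. One of them is not periodic, and its orbit is dense. With Proposition \ref{p:square}, this proves the assertion for $n=3$.

The set of $n$ for which $S^{[n]}$ is PD is closed under addition, so only $n=5$ remains. Identify $\NS(S^{[5]})$ with a sublattice of index two in $\NS(S^{[2]})$ by $E_5=2E_2$. If these lattices represent zero, use (a). If $\NS(S)\simeq\langle6\rangle\oplus\langle-2\rangle$, then $\NS(S^{[3]})$ represents zero, and $5=2+3$.

Otherwise $\Bir(S^{[2]})$ is infinite, by Proposition \ref{p:square}. A class of square $-8$ as in (b) has the form $4x+zE_5$, which is twice a $(-2)$-class of $S^{[2]}$. Hence $\mathcal W_5\subset\mathcal W_2$, and $\Bir(S^{[5]})$ is infinite. Since $S^{[4]}$ is PD, so is $S^{[5]}$.

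2) Choose a number field $K$ such that $S^{[2]}(K)$ is dense, $S$ has a $K$-rational curve $R$, and the given automorphism $f$ is defined over $K$. The curves $z+R$, for general $z\in S^{[2]}(K)$, are $K$-rational and dense in a prime divisor of $S^{[3]}$. This divisor is not periodic, so $K$-rational curves are dense in $S^{[3]}$. Theorem \ref{t:criterion} gives the Hilbert property.

For the form $6x^2+16xy+6y^2$, let $f$ be the product of the two Beauville involutions constructed in \cite[Section 3]{AL}. Its eigenvalues on $\NS(S^{[3]})$ are $1$ and $7\pm4\sqrt3$. A periodic class is therefore invariant. As computed there, one of the involutions changes the sign of the invariant classes, so no non-zero invariant class is effective. Thus $f$ has no periodic divisors.
\end{proof}

\begin{remark}
We have not used \cite[Proposition 5.1]{AL}, which is too strong as stated. If $R\subset S$ is a rational curve, the fourfold of triples with two points on $R$ contains a rational lagrangian threefold for each rational curve of $S$, and there can be infinitely many of these.
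\end{remark}

\begin{thebibliography}{GHJX}
\small
\setlength{\itemsep}{0pt}

\bibitem[Am1]{Am1} Amerik, \emph{On an automorphism of $\mathrm{Hilb}^{[2]}$ of certain K3 surfaces}, Proc. Edinb. Math. Soc. 54 (2011).
\bibitem[Am2]{Am2} Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. 18 (2011).
\bibitem[AL]{AL} Amerik, Lozhkin, \emph{An example of potential density on $Hilb^3$ of a K3 surface}, arXiv:2412.05080.
\bibitem[ASV]{ASV} Amerik, Soldatenkov, Verbitsky, \emph{Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.
\bibitem[AV1]{AV1} Amerik, Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, IMRN (2015).
\bibitem[AV2]{AV2} Amerik, Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, IMRN (2020).
\bibitem[AVo]{AVo} Amerik, Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).
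\bibitem[BT]{BT} Bogomolov, Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).
\bibitem[Bou]{Bou} Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. ENS 37 (2004).
\bibitem[BDPP]{BDPP} Boucksom, Demailly, P\u aun, Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[Cam]{Cam} Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).
\bibitem[CP]{CP} Campana, P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).
\bibitem[CH]{CH} Cao, H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).
\bibitem[CF]{CF} Cattaneo, Fu, \emph{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. 375 (2019).
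\bibitem[CMP]{CMP} Charles, Mongardi, Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to 0-cycles}, arXiv:1907.10970.
\bibitem[CZ]{CZ} Corvaja, Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).
\bibitem[Del]{Del} Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[De1]{Dem1} Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).
\bibitem[De2]{Dem2} Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011).
\bibitem[DO]{DO} Di Scala, Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001).
\bibitem[EM]{EM} Engel, Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.
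\bibitem[Go]{Go} Gong, \emph{On potential density of rational points on hyperk\"ahler varieties}, arXiv:2611.00311.
\bibitem[GHS]{GHS} Graber, Harris, Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[GHJX]{GHJX} Gvirtz-Chen, Huang, Ji, Xie, \emph{Rational points on loxodromic K3 surfaces and complex dynamics}, arXiv:2611.04210.
\bibitem[HT]{HT} Hassett, Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000).
\bibitem[Ho]{Ho} H\"oring, \emph{Positivity of direct image sheaves: a geometric point of view}, Enseign. Math. 56 (2010).
\bibitem[HP]{HP} H\"oring, Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).
\bibitem[Hu]{Hu} Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.
\bibitem[Laz]{Laz} Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
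\bibitem[Lip]{Lip} Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965).
\bibitem[LB]{LB} Lo Bianco, \emph{On the primitivity of birational transformations of irreducible symplectic manifolds}, arXiv:1604.05261.
\bibitem[Mar]{Mar} Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer, 2011.
\bibitem[MY]{MY} Markman, Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, IMRN (2015).
\bibitem[Mat]{Mat} Matsushita, \emph{On isotropic divisors on irreducible symplectic manifolds}, arXiv:1310.0896.
\bibitem[MP]{MP} Mongardi, Pacienza, \emph{Regenerations and applications}, arXiv:2310.18248.
\bibitem[Nak]{Nak} Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
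\bibitem[NZ]{NZ} Nakayama, Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010).
\bibitem[Nik]{Nik} Nikulin, \emph{K3 surfaces with a finite group of automorphisms and a Picard group of rank three}, Trudy Mat. Inst. Steklov. 165 (1984).
\bibitem[Po]{Po} Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014).
\bibitem[Vin]{Vin} Vinberg, \emph{Classification of 2-reflective hyperbolic lattices of rank 4}, Trans. Moscow Math. Soc. (2007).
\bibitem[Voi]{Voi} Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Turin, 2004.
\bibitem[Xu1]{Xu1} Xu, \emph{Potential density for hyper-K\"ahler fourfolds}, arXiv:2612.42794.
\bibitem[Xu2]{Xu2} Xu, \emph{Potential Hilbert property for generalized Kummer varieties}, arXiv:2612.39125.

\end{thebibliography}

\end{document}
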